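# On conjugating elliptic operators with distributional coefficients to perturbations of the Laplacian

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study operators on $\mathbb T^d$ of the form

$$Au\text{ “=” }(1-\Delta)u+\nabla V\cdot\nabla u+\xi u+\operatorname{div}(\rho u),$$

with $V\in\mathcal C^\delta$, $\xi\in\mathcal C^{-2+\delta}$ and divergence-free $\rho\in\mathcal C^{-1+\delta}$. Zachhuber parametrised their domains under an assumption that requires a cancellation between $\rho$ and the other coefficients. Under a strictly weaker assumption we construct an invertible $\Theta$, equal to the identity up to a gain of $\delta$ derivatives, such that

$$\Theta^{-1}A\Theta-(1-\Delta)\in\mathcal L(H^{s+2-\delta};H^s)\quad\text{for all }s\in\mathbb R.$$

We prove that our assumption is also necessary, and that for $d\ge2$ the order $2-\delta$ is optimal among all invertible changes of variables. Finally, we verify the assumption for Gaussian drifts of any subcritical regularity combined with subcritical Gaussian potentials above the variance threshold, and we deduce a Weyl law with remainder.

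## 1 Introduction

Fix $0<\delta<1$. The operator above is understood as a limit of

$$A_\varepsilon=-\Delta+b_\varepsilon\cdot\nabla+q_\varepsilon,\qquad b_\varepsilon=\nabla V_\varepsilon+\rho_\varepsilon,\quad q_\varepsilon=1+\xi_\varepsilon+c_\varepsilon, \tag{1}$$

where the coefficients are smooth and real, $\mathcal D(A_\varepsilon)=H^2$, and the constants $c_\varepsilon$ may diverge.

Under a structural assumption, Zachhuber [21, Theorem 2] constructs maps $\Theta_\varepsilon$ such that $A_\varepsilon\Theta_\varepsilon-(1-\Delta)$ converges in $\mathcal L(H^{2-\delta''};H^{\delta'})$ for small $\delta',\delta''$. He leaves three questions open:

- Can his cancellation condition on $\rho$ be removed [21, (8) and Remark 5]?
- Can $A\Theta$ be replaced by the conjugate $\Theta^{-1}A\Theta$, as needed for evolution equations [21, Section 1]?
- Can general subcritical random $V$ and $\rho$ be treated [21, Remark 16]?

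We answer the first two, and the third for Gaussian coefficients.

Earlier work mostly concerns $V=\rho=0$. White noise in $d\le3$ was treated in [1, 8, 14], and subcritical potentials by Matsuda and van Zuijlen [16]. Conjugations were built by paracontrolled calculus for white noise in $d\le 3$ [17, 5, 18]. Recently Ferdinand, Mackowiak and Minguella [7] treated subcritical Gaussian potentials by the flow approach. They compare the heat semigroup with the free one, extending [3], and obtain the leading term of the Weyl law. Their operators have no drift. For general drifts, paracontrolled methods reach regularity above $-2/3$ [12].

Our assumption has one equation for $A_\varepsilon$ and one for its adjoint.

**Assumption 1. (A pair of elliptic KPZ-type equations)** *There are $\kappa\in(0,1)$ and smooth real functions $W_\varepsilon,W^\dagger_\varepsilon$ such that, with $m_\varepsilon=e^{W_\varepsilon+W_\varepsilon^\dagger}$ and*

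$$\begin{aligned}
Y_\varepsilon&=m_\varepsilon\big(-\Delta W_\varepsilon-|\nabla W_\varepsilon|^2+b_\varepsilon\cdot\nabla W_\varepsilon+q_\varepsilon\big),\\
Y^\dagger_\varepsilon&=m_\varepsilon\big(-\Delta W^\dagger_\varepsilon-|\nabla W^\dagger_\varepsilon|^2-b_\varepsilon\cdot\nabla W^\dagger_\varepsilon-\operatorname{div}b_\varepsilon+q_\varepsilon\big),\\
J_\varepsilon&=m_\varepsilon\big(b_\varepsilon+\nabla W^\dagger_\varepsilon-\nabla W_\varepsilon\big),
\end{aligned}$$

*the following hold:*

- *$W_\varepsilon\to W$ and $W_\varepsilon^\dagger\to W^\dagger$ in $\mathcal C^\delta$;*
- *$Y_\varepsilon$ and $Y^\dagger_\varepsilon$ converge in $\mathcal C^{-1+\kappa}$;*
- *$J_\varepsilon$ converges in $\mathcal C^{-1+\delta}$.*

**Theorem 2.** *Let $d\ge1$ and let $b_\varepsilon,q_\varepsilon$ be arbitrary smooth real coefficients. The following are equivalent.*

1. *Assumption 1 holds.*
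2. *For some $\lambda_0$, the operators $\lambda^{1+\delta/2}\big[(A_\varepsilon+\lambda)^{-1}-(\lambda-\Delta)^{-1}\big]$ exist for $\lambda\ge\lambda_0$, and are bounded and convergent in $\mathcal L(L^2)$ uniformly in $\lambda\ge\lambda_0$.*
3. *There are invertible $\Theta_\varepsilon,\Theta\in\mathcal L(L^2)$ with $\Theta_\varepsilon H^2=H^2$ such that*
$$\Theta_\varepsilon-1\to\Theta-1\quad\text{and}\quad\Theta_\varepsilon^*-1\to\Theta^*-1\quad\text{in }\mathcal L(L^2;B^\delta_{2,\infty}),$$
*and $\Theta_\varepsilon^{-1}A_\varepsilon\Theta_\varepsilon-(1-\Delta)$ converges in $\mathcal L(H^{2-\delta};L^2)$.*

*In that case $A_\varepsilon$ converges in the norm resolvent sense to a closed, densely defined $A$, with $\mathcal D(A)\subset e^WH^1$ and $\mathcal D(A^*)\subset e^{W^\dagger}H^1$. The maps in 3 can be chosen so that $\mathcal D(A^k)=\Theta H^{2k}$ with equivalent norms for all $k\in\mathbb N$, and*

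$$\Theta_\varepsilon^{-1}A_\varepsilon\Theta_\varepsilon-(1-\Delta)\to\Theta^{-1}A\Theta-(1-\Delta)\quad\text{in }\mathcal L(H^{s+2-\delta};H^s), \tag{2}$$

$$A_\varepsilon\Theta_\varepsilon-(1-\Delta)\to A\Theta-(1-\Delta)\quad\text{in }\mathcal L(H^{2-\delta''};H^{\delta'}), \tag{3}$$

*for all $s\in\mathbb R$ and all $\delta',\delta''>0$ with $\delta'+\delta''\le\delta$.*

Two examples relate this to [21].

**Example 3. (The assumption of [21])** Take $W^\dagger_\varepsilon=W_\varepsilon-V_\varepsilon$, and let $Z_\varepsilon$ be the remainder in [21, (2)]. Omitting $\varepsilon$, we get $m=e^{2W-V}$, $J=m\rho$ and

$$Y=mZ+m(1-W)+m\rho\cdot\nabla W,\qquad Y^\dagger=Y-m\rho\cdot(2\nabla W-\nabla V).$$

So Assumption 1 of [21] implies ours, with its $\delta'$ as our $\delta$ and $\kappa$. (The weight is printed there as $e^{V+2W}$. The sign of $V$ must be reversed for [21, (14)] to hold, and we read it that way.)

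**Example 4. (A drift without cancellation)** Let $d\ge2$, $\delta<\frac12$ and $h_\varepsilon(t)=\sum_{1\le n\le1/\varepsilon}2^{-n/2}\cos(2\pi2^nt)$. Put

$$m_\varepsilon=\frac1{3+h_\varepsilon(x_2)},\qquad J_\varepsilon=h_\varepsilon'(x_1)e_2,\qquad b_\varepsilon=\frac{J_\varepsilon-\nabla m_\varepsilon}{m_\varepsilon},\qquad q_\varepsilon=1.$$

Then $b_\varepsilon$ converges in $\mathcal C^{-1+\delta}$. Assumption 1 holds with $W_\varepsilon=0$, $W^\dagger_\varepsilon=\log m_\varepsilon$ and $Y_\varepsilon=Y_\varepsilon^\dagger=m_\varepsilon$. We show in Section 5.1 that the assumption of [21] fails for every choice of $W_\varepsilon$ and $c_\varepsilon$.

The next results concern the exponent in (2), random coefficients and the spectrum.

**Theorem 5. (Optimality)** *Let $d\ge2$. There is a family satisfying Assumption 1, with $V=\xi=0$, whose limit $A$ has the following property. If $\Theta\in\mathcal L(L^2)$ is any invertible map with $\Theta H^2=\mathcal D(A)$ and*

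$$\Theta^{-1}A\Theta-(1-\Delta)\in\mathcal L(H^{2-\delta''};H^{\delta'}),\qquad\delta',\delta''\ge0,$$

*then $\delta'+\delta''\le\delta$.*

**Theorem 6. (Gaussian coefficients)** *Let $d\ge2$, $\delta_1\in(0,1)$ and $\delta_2\in(0,2)$, with*

$$\delta_2+\min(\delta_1,\delta_2)>2-d/2. \tag{4}$$

*Let $(b,\xi)$ be a centred, jointly stationary, real Gaussian field with*

$$\mathbb E|\hat b(p)|^2\lesssim\langle p\rangle^{2(1-\delta_1)-d},\qquad\mathbb E|\hat\xi(p)|^2\lesssim\langle p\rangle^{2(2-\delta_2)-d}.$$

*Let $(b^\varepsilon,\xi^\varepsilon)$ be its convolution with an even, compactly supported mollifier at scale $\varepsilon$. There are deterministic $c_\varepsilon\in\mathbb R$ and $c'_\varepsilon,c''_\varepsilon\in\mathbb R^d$ such that, for every $\delta<\min(\delta_1,\delta_2)$, every sequence $\varepsilon\to0$ has a subsequence along which*

$$A_\varepsilon=1-\Delta+(b^\varepsilon+c_\varepsilon')\cdot\nabla+\xi^\varepsilon+c_\varepsilon+c''_\varepsilon\cdot b^\varepsilon$$

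*almost surely satisfies Assumption 1. The limit $A$ depends on neither the subsequence nor the mollifier. If $(-b(-\,\cdot),\xi(-\,\cdot))$ has the same law as $(b,\xi)$, then $c'_\varepsilon=c''_\varepsilon=0$.*

**Theorem 7. (Self-adjointness and Weyl law)** *Under Assumption 1, $A$ has compact resolvent. The number $N_A(r)$ of its eigenvalues of modulus less than $r$, with algebraic multiplicity, satisfies*

$$N_A(r)=(2\pi)^{-d}|B(0,1)|\,r^{d/2}+O(r^{(d-\delta)/2}).$$

*If also $\rho_\varepsilon=0$ and $V_\varepsilon\to V$ in $\mathcal C^\delta$, then $A$ is self-adjoint in $L^2(e^{-V}dx)$, and (2) holds with unitary maps $\Theta_\varepsilon:L^2\to L^2(e^{-V_\varepsilon}dx)$.*

**Remark 8.**

i. Condition (4) is void for $d\ge4$. It holds for all $\delta_1$ when $\xi=0$, or when $\xi$ is white noise in $d=2,3$. For $b=0$ it becomes the variance condition $\delta_2>1-d/4$ of [7], where norm resolvent convergence is already proved. We make no claim when (4) fails.

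ii. The symmetry in Theorem 6 holds if $V,\rho,\xi$ are independent and $\rho$ has an even covariance. A single constant $c_\varepsilon$ then suffices, as in (1).

iii. For white noise on $\mathbb T^3$ we recover the order $\frac32+$ of [5].

iv. Assumption 1 is necessary for statement 3, not for norm resolvent convergence alone. Theorem 5 concerns the whole class, and subclasses may allow a better exponent.

**Notation:** We work on $\mathbb T^d=(\mathbb R/\mathbb Z)^d$, and all statements concern sufficiently small $\varepsilon$. The symbol $\|\cdot\|$ is the norm of $L^2$ or of $\mathcal L(L^2)$. Functions are identified with multiplication operators. We write $\mathcal C^\alpha=B^\alpha_{\infty,\infty}$, $\Delta_j$ for the Littlewood–Paley blocks, and $S_n=\sum_{j<n}\Delta_j$. For $\lambda\ge1$ we put

$$G_\lambda=(\lambda-\Delta)^{-1},\qquad|E|_\lambda=\|G_\lambda^{1/2}EG_\lambda^{1/2}\|,\qquad\omega_\lambda(g)=\lambda^{1/2}\|G_\lambda g\|_\infty+\|\nabla G_\lambda g\|_\infty.$$

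Thus $|E|_\lambda$ is the norm of the form $\langle Ev,w\rangle$ with respect to $\|v\|^2_{1,\lambda}=\lambda\|v\|^2+\|\nabla v\|^2$.

## 2 Motivation behind the transforms

### 2.1 Two exponential transforms

Omit $\varepsilon$ and put $\phi=e^W$, $\psi=e^{W^\dagger}$. Then $Y=\psi A\phi$ and $Y^\dagger=\phi A^*\psi$, and the product rule gives

$$\psi A(\phi v)=-\operatorname{div}(m\nabla v)+J\cdot\nabla v+Yv,\qquad\operatorname{div}J=Y-Y^\dagger. \tag{5}$$

This is the classical ground state transform [19], applied on both sides. Its use for singular potentials goes back to [10, 8].

In [21] one has $\psi=e^{-V}\phi$, so a single function must solve two equations approximately. This is what forces the cancellation condition. Once $\psi$ is free, $\operatorname{div}J$ is regular by (5), and $J\cdot\nabla$ is controlled through an antisymmetric stream matrix.

### 2.2 Comparing dyadic blocks

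Statement 2 says that $A$ and $-\Delta$ agree at energy $4^j$ up to a relative error $2^{-j\delta}$. We write a Calderón reproducing formula $1=\sum_jf_j(-\Delta)g_j$ and replace $f_j(-\Delta)$ by $f_j(A)$. The resulting map $\Theta$ sends frequency $2^j$ to energy $4^j$ for $A$. No paracontrolled ansatz is needed.

### 2.3 From bounds to convergence

For $\tau\in(0,1]$ and a pair $X=(X_1,X_2)$ in a normed space, put

$$\|X\|^{(\tau)}=\max(\|X_1\|,\|X_2\|)+\tau^{-1}\|X_1-X_2\|.$$

Operations on pairs are componentwise. A bounded multilinear map keeps its bound in these norms, so pairs of bounded operators form a Banach algebra. An inequality $\|X\|_a\le\|X\|_b^{1/2}\|X\|_c^{1/2}$ carries over by Cauchy–Schwarz. Bounds for $e^f$, and for $\log f$ and $1/f$ with $f\ge c>0$, carry over because these maps are Lipschitz on bounded sets.

The estimates of Sections 3 and 4, and of Step 3 in Section 5.2, use only these operations. They therefore hold for pairs, with constants independent of $\tau$.

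If the inputs of such an estimate converge, there is a $K$ such that, for each $\tau$, their pair norm at $(\varepsilon,\varepsilon')$ is at most $K$ for small $\varepsilon,\varepsilon'$. The outputs then differ by at most $C(K)\tau$, so they converge. It thus suffices to prove bounds.

## 3 Rigorous construction of transforms

We say that a closed, densely defined $A$ satisfies (R) with constant $K\ge1$ if $R(\lambda)=(A+\lambda)^{-1}$ exists for $\lambda\ge K$ and

$$D_\lambda:=\lambda\big(R(\lambda)-G_\lambda\big)\quad\text{obeys}\quad\|D_\lambda\|\le K\lambda^{-\delta/2}. \tag{R}$$

Constants in this section depend only on $K,d,\delta,\kappa$. In the first three lemmas, $A=-\Delta+b\cdot\nabla+q$ has smooth real coefficients.

**Lemma 9. (Exponential transform)** *Suppose that the norms of $W,W^\dagger$ in $\mathcal C^\delta$ and of $Y,Y^\dagger$ in $\mathcal C^{-1+\kappa}$ are at most $K$. Put $\phi_\lambda=\lambda G_\lambda\phi$ and $\psi_\lambda=\lambda G_\lambda\psi$. Then*

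$$A+\lambda=\frac{\psi_\lambda}{\psi}\,(\lambda-\Delta+E_\lambda)\,\frac{\phi_\lambda}{\phi},\qquad E_\lambda=E'_\lambda+\psi_\lambda^{-1}(J\cdot\nabla)\phi_\lambda^{-1}, \tag{6}$$

*where both quotients and their inverses are $1+O(\lambda^{-\delta/2})$ in $L^\infty$, and*

$$|E'_\lambda|_\lambda\lesssim\lambda^{-\delta/2},\qquad|E_\lambda|_\lambda\lesssim\lambda^{-\delta/2}+\omega_\lambda(J). \tag{7}$$

*If also $\|J\|_{\mathcal C^{-1+\delta}}\le K$, then $A$ satisfies (R) with a constant $C(K)$, and $\|\phi^{-1}R(\lambda)\|_{\mathcal L(L^2;H^1)}\lesssim1$ for $\lambda\ge C(K)$.*

**Proof.** By the maximum principle, $\phi_\lambda$ lies between the extreme values of $\phi$. By (17),

$$\|\phi-\phi_\lambda\|_\infty+\lambda^{-1/2}\|\nabla\phi_\lambda\|_\infty\lesssim\lambda^{-\delta/2},$$

and likewise for $\psi$. In particular, multiplication by $\phi_\lambda^{\pm1}$ or $\psi_\lambda^{\pm1}$ is bounded for $\|\cdot\|_{1,\lambda}$.

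Writing $Y=\lambda G_\lambda Y-\operatorname{div}\nabla G_\lambda Y$ gives $|Y|_\lambda\lesssim\lambda^{-1/2}\omega_\lambda(Y)$. With $X=G_\lambda J$ we have

$$J_i=\lambda X_i-\partial_iG_\lambda\operatorname{div}J+\sum_k\partial_k(\partial_iX_k-\partial_kX_i).$$

Integrate the last term by parts in $\langle J\cdot\nabla v,w\rangle$. The second derivatives of $v$ cancel by antisymmetry, so

$$|J\cdot\nabla|_\lambda\lesssim\omega_\lambda(J)+\lambda^{-1/2}\omega_\lambda(\operatorname{div}J). \tag{8}$$

By (5) and (18), $\omega_\lambda(Y)+\omega_\lambda(\operatorname{div}J)\lesssim1$.

Put $\mu=m/(\phi_\lambda\psi_\lambda)=1+O(\lambda^{-\delta/2})$. By (5), identity (6) holds with

$$\langle E'_\lambda v,w\rangle=\int\mu\Big(\nabla v-v\frac{\nabla\phi_\lambda}{\phi_\lambda}\Big)\cdot\Big(\nabla\bar w-\bar w\frac{\nabla\psi_\lambda}{\psi_\lambda}\Big)-\nabla v\cdot\nabla\bar w+\Big(\lambda(\mu-1)+\frac{Y}{\phi_\lambda\psi_\lambda}\Big)v\bar w .$$

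This proves (7).

If $J$ is bounded in $\mathcal C^{-1+\delta}$, then $|E_\lambda|_\lambda\lesssim\lambda^{-\delta/2}$ by (18). The last assertions follow from (6) and

$$(\lambda-\Delta+E_\lambda)^{-1}=G_\lambda^{1/2}\sum_{r\ge0}\big(-G_\lambda^{1/2}E_\lambda G_\lambda^{1/2}\big)^rG_\lambda^{1/2}. \tag{9}$$

The inverse of $A+\lambda$ so obtained maps $L^2$ to $H^2$ by elliptic regularity. ☐

For the converse we must extract pointwise information from the $L^2$ bound (R). We use Davies' exponential weights [4] and an induction over scales.

**Lemma 10. (Localisation)** *If $A$ satisfies (R), then for $n\ge C(K)$,*

$$\|S_nD_{4^n}f\|_\infty+\|\Delta_nD_{4^n}f\|_\infty\lesssim2^{-n\delta}\|f\|_\infty.$$

**Proof.** For real Lipschitz $w$ write $\|X\|_w=\|e^wXe^{-w}\|$. Let $\beta(\lambda)$ be the supremum of $\|D_\lambda\|_w$ over $\|\nabla w\|_\infty\le\sqrt\lambda/2$. For such $w$,

$$\operatorname{Re}\langle e^w(\lambda-\Delta)e^{-w}v,v\rangle=\|\nabla v\|^2+\int(\lambda-|\nabla w|^2)|v|^2\ge\tfrac34\|v\|_{1,\lambda}^2 .$$

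Hence $\Gamma=1+3\lambda G_\lambda$ satisfies $\|\Gamma\|_w\le5$. Also $|e^w(b\cdot\nabla+q)e^{-w}|_\lambda\le C_A\lambda^{-1/2}$, with $C_A$ depending on the coefficients. A Neumann series then gives $\beta(\lambda)=o(\lambda^{-\delta/2})$ as $\lambda\to\infty$.

The resolvent identity $1+3\lambda R(\lambda)=(1-3\lambda R(4\lambda))^{-1}$ reads

$$\Gamma+3D_\lambda=\big(\Gamma^{-1}-\tfrac34D_{4\lambda}\big)^{-1}.$$

So $\|D_\lambda\|_w\le13\|D_{4\lambda}\|_w$ whenever $\|D_{4\lambda}\|_w\le\frac1{10}$.

Apply the three lines theorem to $z\mapsto e^{2zw}D_{4\lambda}e^{-2zw}$. Since $2w$ is admissible for $\beta(4\lambda)$,

$$\|D_{4\lambda}\|_w\le\|D_{4\lambda}\|^{1/2}\beta(4\lambda)^{1/2}.$$

Therefore the bound $\beta(\lambda)\le169K\lambda^{-\delta/2}$ passes from $4\lambda$ to $\lambda$, provided $\lambda\ge K$ and $13K\lambda^{-\delta/2}\le\frac1{10}$. It holds for very large $\lambda$, hence for all such $\lambda$.

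Taking $w=-2^{n-1}\operatorname{dist}(x,\cdot)$, we find that the $L^2$ average of $D_{4^n}f$ over any ball $B(x,2^{-n})$ is $O(2^{-n\delta}\|f\|_\infty)$. The kernels of $S_n$ and $\Delta_n$ decay rapidly at scale $2^{-n}$, and the claim follows. ☐

**Lemma 11. (Recovering the KPZ data)** *If $A$ satisfies (R), there is $\lambda_1=\lambda_1(K)$ such that*

$$\phi=\lambda_1(A+\lambda_1)^{-1}1\quad\text{and}\quad\psi=\lambda_1(A^*+\lambda_1)^{-1}1$$

*take values in $[\frac12,\frac32]$. With $W=\log\phi$ and $W^\dagger=\log\psi$, the norms of $W,W^\dagger,Y,Y^\dagger$ in $\mathcal C^\delta$ and of $J$ in $\mathcal C^{-1+\delta}$ are at most $C(K)$.*

**Proof.** *The exponents.* Take $\lambda_1=4^{n_1}$ and $u=\phi-1$. For $\lambda=4^n\ge\lambda_1$ we have $(A+\lambda)\phi=\lambda+(\lambda-\lambda_1)u$. Apply $R(\lambda)=G_\lambda+D_\lambda/\lambda$ and solve for $u$:

$$u=\big(1+(\lambda-\lambda_1)G_{\lambda_1}\big)D_\lambda\big(1+(1-\lambda_1/\lambda)u\big).$$

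Lemma 10 gives $\|S_{n_1}u\|_\infty\lesssim2^{-n_1\delta}$, and $\|\Delta_nu\|_\infty\lesssim2^{-n\delta}(1+\|u\|_\infty)$ for $n\ge n_1$. Summing and taking $n_1$ large, we get $\|u\|_\infty\le\frac12$ and $\|u\|_{\mathcal C^\delta}\lesssim1$.

The same argument applies to $A^*$. It also bounds $Y=\lambda_1\psi(1-\phi)$ and $Y^\dagger=\lambda_1\phi(1-\psi)$.

*The current.* Let $t_n=2^{-n}\sup_\chi|\int J\chi|$. The supremum is over smooth $\chi$ supported in a ball of radius $2^{-n}$, with $\|\nabla^r\chi\|_\infty\le2^{n(d+r)}$ for $r\le2$. Partitions of unity and (18) give

$$t_n\lesssim t_{n+1},\qquad\|S_nJ\|_\infty+\|\Delta_nJ\|_\infty\lesssim2^nt_n,\qquad\omega_{4^n}(J)\lesssim\sum_{j\ge n}t_j. \tag{10}$$

Let $\lambda=4^n$ and suppose $|E_\lambda|_\lambda\le\frac12$. By (6) and (R), $(\lambda-\Delta+E_\lambda)^{-1}=G_\lambda+O(\lambda^{-1-\delta/2})$. Comparing with (9) and using (7), we obtain

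$$\|G_\lambda\psi_\lambda^{-1}(J\cdot\nabla)\phi_\lambda^{-1}G_\lambda\|\lesssim\lambda^{-1}\big(2^{-n\delta}+|E_\lambda|_\lambda^2\big).$$

Given $\chi$ supported in $B(x,2^{-n})$, let $v(y)$ be $y_i-x_i$ times a cutoff at scale $2^{-n}$ that equals $1$ on this ball. Then $\int J_i\chi=\int(J\cdot\nabla v)\chi$. Since $\Delta\phi_\lambda=\lambda(\phi_\lambda-\phi)$, and likewise for $\psi$,

$$\|(\lambda-\Delta)(\phi_\lambda v)\|\lesssim\lambda2^{-n-nd/2},\qquad\|(\lambda-\Delta)(\psi_\lambda\chi)\|\lesssim\lambda2^{nd/2}.$$

Hence, whenever $2^{-n\delta}+\sum_{j\ge n}t_j$ is small enough,

$$t_n\le C\Big(2^{-n\delta}+\Big(\sum_{j\ge n}t_j\Big)^2\Big). \tag{11}$$

As $J$ is smooth, $t_j\le2C2^{-j\delta}$ for all large $j$. If this holds for all $j>n$, then $\sum_{j\ge n}t_j\lesssim2^{-n\delta}$ by (10). Then (11) gives it for $j=n$, provided $n\ge C'(K)$. By downward induction and (10), $\|J\|_{\mathcal C^{-1+\delta}}\lesssim1$. ☐

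**Lemma 12. (Conjugation)** *Let $A$ be any operator satisfying (R). There is a $\Theta$ with $\|\Theta-1\|\le\frac14$ and $\mathcal D(A^k)=\Theta H^{2k}$ for all $k$, such that:*

- *$\Theta-1$ and $\Theta^*-1$ are bounded by $C(K)$ in $\mathcal L(L^2;B^\delta_{2,\infty})$;*
- *$B=\Theta^{-1}A\Theta+\Delta$ is bounded by $C(K,s)$ in each $\mathcal L(H^{s+2-\delta};H^s)$.*

**Proof.** *Functional calculus.* Let $|\arg z|\le3\pi/4$ and $\lambda=|z|$. Then

$$1+(z-\lambda)R(\lambda)=(z-\Delta)G_\lambda+O(\lambda^{-\delta/2}),$$

and $(z-\Delta)G_\lambda$ has a uniformly bounded inverse. By the resolvent identity, (R) extends to such $z$ when $|z|$ is large.

Put $\mathcal A=A+4^{n_0}$ and $\mathcal H=4^{n_0}-\Delta$, with $n_0$ large. Then $\mathcal A$ is sectorial and has a multiplicative holomorphic functional calculus [9, Chapter 2]. For $F$ holomorphic on the right half-plane, with rapid decay at $0$ and $\infty$ in subsectors, the Cauchy integral gives

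$$\|F(\mathcal A)-F(\mathcal H)\|\lesssim\int_{|\arg\zeta|=\pi/4}|F(\zeta)|\,|\zeta|^{-1-\delta/2}|d\zeta|, \tag{12}$$

uniformly in $n_0$.

*Definition of $\Theta$.* For $j\ge n_0$ put

$$f_j(\zeta)=e^{-4^{-j}\zeta-4^j/\zeta},\qquad P_j=\mathbb 1_{[4^j,4^{j+1})}(\mathcal H),\qquad g_j=f_j(\mathcal H)^{-1}P_j,$$

so that $\|g_j\|\le e^5$. Define

$$\Theta=\sum_jf_j(\mathcal A)g_j,\qquad\Xi=\sum_jg_jf_j(\mathcal A).$$

By (12) with $F=f_j$ and $F=\zeta f_j$,

$$\|(\Theta-1)P_j\|+\|P_j(\Xi-1)\|+4^{-j}\|(\mathcal A\Theta-\mathcal H)P_j\|\lesssim2^{-j\delta}. \tag{13}$$

Fix $n_0=n_0(K)$ so that $\|\Theta-1\|,\|\Xi-1\|\le\frac14$. The bound on $\Theta^*-1$ is contained in (13).

*The remainder.* On trigonometric polynomials write $\Xi\Theta=1+Q$ and $\Xi\mathcal A\Theta=\mathcal H+Q'$. Then

$$P_iQP_j=g_i\big[(f_if_j)(\mathcal A)-(f_if_j)(\mathcal H)\big]g_j,$$

and the same holds for $Q'$ with $\zeta f_if_j$ in place of $f_if_j$. On the contour, $|f_if_j|\le\exp(-2^{|i-j|-1})|f_j|^{1/2}$. So (12) yields

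$$\|P_iQP_j\|+4^{-j}\|P_iQ'P_j\|\lesssim2^{-j\delta}\exp(-2^{|i-j|-1}).$$

By Schur's test, $Q\in\mathcal L(H^s;H^{s+\delta})$ and $Q'\in\mathcal L(H^{s+2-\delta};H^s)$ for every $s$. Since $\|Q\|<1$, the identity

$$(1+Q)^{-1}=\sum_{r<2n}(-Q)^r+Q^n(1+Q)^{-1}Q^n,\qquad n\delta\ge|s|, \tag{14}$$

shows that $(1+Q)^{-1}$ is bounded on $H^s$. As $\Theta^{-1}=(1+Q)^{-1}\Xi$, we get

$$\Theta^{-1}\mathcal A\Theta=\mathcal H+B,\qquad B=(1+Q)^{-1}(Q'-Q\mathcal H),$$

and $B$ has the stated bounds.

By closedness, this identity extends to $H^2$. For large $\lambda$, the map $\lambda+\mathcal H+B:H^{s+2}\to H^s$ is an isomorphism, while $\lambda+\mathcal A$ is injective. Taking $s=0$ gives $\mathcal D(A)=\Theta H^2$, and $s=2,4,\dots$ gives the higher powers.

*Regularity of $\Theta-1$.* Let $\lambda=4^i$, $P=\sum_{j\le i}P_j$ and $X=(\Theta-1)P$. By (13),

$$(\mathcal A+\lambda)\Theta P=(\mathcal H+\lambda)P+\lambda X+O(\lambda2^{-i\delta}),$$

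and the right side has norm $O(\lambda)$. Apply $(\mathcal A+\lambda)^{-1}=(\mathcal H+\lambda)^{-1}+O(\lambda^{-1}2^{-i\delta})$ to find

$$\mathcal H(\mathcal H+\lambda)^{-1}X=O(2^{-i\delta}).$$

Hence $\|P_iX\|\lesssim2^{-i\delta}$. Also $\|(\Theta-1)(1-P)\|\lesssim2^{-i\delta}$ by (13). Thus $\|P_i(\Theta-1)\|\lesssim2^{-i\delta}$. ☐

## 4 Completing the proof of Theorem 2

**Proof. (Of Theorem 2)** We use Section 2.3 throughout. Lemma 9 gives $1\Rightarrow2$, Lemma 11 gives $2\Rightarrow1$, and Lemma 12 gives $2\Rightarrow3$.

For $3\Rightarrow2$, omit $\varepsilon$ and put $B=\Theta^{-1}A\Theta+\Delta$ and $X=\Theta-1$. Since $\|BG_\lambda\|\lesssim\lambda^{-\delta/2}$, for large $\lambda$ we have

$$R(\lambda)=\Theta(\lambda-\Delta+B)^{-1}\Theta^{-1}=G_\lambda+[X,G_\lambda]\Theta^{-1}+O(\lambda^{-1-\delta/2}).$$

Moreover $\lambda[X,G_\lambda]=(1-\lambda G_\lambda)X-X(1-\lambda G_\lambda)$. This is $O(\lambda^{-\delta/2})$ by (19), applied to $X$ and $X^*$. So statement 2 holds.

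Now assume the three statements. The limits $R(\lambda)$ of $(A_\varepsilon+\lambda)^{-1}$ satisfy the resolvent identity and the bound in (R), so $\lambda R(\lambda)\to1$ strongly. Their common kernel is therefore trivial and their common range is dense. Thus they are the resolvents of a closed, densely defined $A$. The $H^1$ bound of Lemma 9 passes to the limit and gives $\mathcal D(A)\subset e^WH^1$. The same argument applies to $A^*$.

Lemma 12, applied to the pairs $(A_\varepsilon,A)$, gives (2) and the domains. The norms are equivalent by the closed graph theorem.

That lemma also gives $\|P_i(\Theta-1)P_j\|\lesssim2^{-\delta\max(i,j)}$. By Schur's test, $\Theta-1\in\mathcal L(H^{-\delta''};H^{\delta'})$ for $\delta',\delta''>0$ with $\delta'+\delta''\le\delta$. Then (3) follows from

$$A\Theta+\Delta=(\Theta-1)(-\Delta+B)+B.\qquad☐$$

## 5 Some examples

### 5.1 Deterministic drifts

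We first finish Example 4. The Helmholtz decomposition $b=\nabla V+\rho$ gives

$$\Delta(V+\log m)=h'(x_1)h'(x_2).$$

The right side has Fourier coefficients of size $2^n$ at $(2^n,2^n,0,\dots,0)$. Hence $V+\log m\notin H^1$.

Suppose the assumption of [21] held with some $W_\varepsilon$ and $c_\varepsilon$. By Example 3 and Theorem 2, $A_\varepsilon+c_\varepsilon$ would converge in the norm resolvent sense. Applying the resolvents to constants shows that $c_\varepsilon$ converges. Since $A1=1$ and $A^*m=m$, Theorem 2 would give $e^{-W}\in H^1$ and $me^{V-W}\in H^1$. Taking logarithms gives $V+\log m\in H^1$, a contradiction.

**Proof. (Of Theorem 5)** Let $N_j=2^{j!}$, $h_j=N_j^{-\delta}/j$ and

$$\rho=\sum_{j\ge1}\rho_j,\qquad\rho_j=h_jN_j\cos(4\pi N_jx_1)\,e_2.$$

The partial sums converge in $\mathcal C^{-1+\delta}$, so Assumption 1 holds with $W_\varepsilon=W^\dagger_\varepsilon=0$ and $q_\varepsilon=1$. Write $N=N_j$, $h=h_j$, $\lambda=N^2$, and let $j\to\infty$.

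*A quasimode.* Put $A^{(j)}=1-\Delta+\rho_j\cdot\nabla$ and $u_r=\cos(2\pi rNx_1)e^{2\pi iNx_2}$. Since $\rho_j\cdot\nabla u_r=i\pi h\lambda(u_{r+2}+u_{r-2})$, the choice

$$u=u_1-\frac{ih}{32\pi}u_3,\qquad z=1+8\pi^2\lambda+i\pi h\lambda$$

gives $\|(A^{(j)}-z)u\|\lesssim h^2\lambda$. By (8),

$$\sum_{i\ne j}|\rho_i\cdot\nabla|_\lambda\lesssim N_{j-1}/N+N_{j+1}^{-\delta}=o(h).$$

All the drifts are antisymmetric, so the resolvents of finite sums have the form $G_\lambda^{1/2}XG_\lambda^{1/2}$ with $\|X\|\le1$. By the resolvent identity and a passage to the limit, $R=(A+\lambda)^{-1}$ differs from $(A^{(j)}+\lambda)^{-1}$ by $o(h/\lambda)$.

Hence $f=u-(z+\lambda)Ru$ has norm $o(h)$. The function $w=R^2u$ satisfies

$$(A-z)w=Rf,\qquad\|w\|\approx\lambda^{-2},\qquad\|Aw\|\approx\lambda^{-1}.$$

*The contradiction.* Suppose $B=\Theta^{-1}A\Theta-(1-\Delta)$ lies in $\mathcal L(H^{2-\delta''};H^{\delta'})$ with $\gamma=\delta'+\delta''>\delta$. Decreasing the exponents, we may assume $\gamma\le1$.

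Put $v=\Theta^{-1}w$ and $g=\Theta^{-1}Rf$. By the closed graph theorem, $\|v\|_{H^2}\approx\lambda^{-1}$ and $\|g\|_{H^2}=o(h)$. Also $\|g\|=o(h/\lambda)$, so $\|g\|_{H^{\delta'}}=o(h\lambda^{\delta'/2-1})$.

We have $(1-\Delta-z)v=g-Bv=:g'$. Since $\operatorname{Im}z=\pi h\lambda$,

$$\|v\|_{H^{\delta'+2\sigma}}\lesssim h^{-1}\lambda^{\sigma-1}\|g'\|_{H^{\delta'}},\qquad0\le\sigma\le1.$$

The choice $2\sigma=2-\gamma$ gives $\|Bv\|_{H^{\delta'}}=o(\|g'\|_{H^{\delta'}})$, so $\|g'\|_{H^{\delta'}}\le2\|g\|_{H^{\delta'}}$. The choice $2\sigma=2-\delta'$ then gives $\|v\|_{H^2}=o(\lambda^{-1})$, a contradiction. ☐

### 5.2 Gaussian coefficients

We verify statement 2 of Theorem 2 by integrating out scales, following the renormalisation group approach of Kupiainen [13] and Duch [6]. Since our problem is linear, operator norms and one decorrelation estimate suffice. In this section $\kappa>0$ is arbitrarily small and may change from line to line.

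**Kernels and norms.** Fix a radial $\varrho\in C_c^\infty(B(0,1))$ of integral one, and put $\varrho_n=2^{nd}\varrho(2^n\cdot)$. Let $K_n$ be convolution with $\mathcal K-\varrho_n*\mathcal K$, where $\mathcal K$ is the fundamental solution of $-\Delta$ on $\mathbb R^d$. By the mean value property, this kernel is supported in $B(0,2^{-n})$. Put

$$\Gamma_n=(1-4^{-n}\Delta)^{-1},\qquad\|T\|_n=\|\Gamma_nT\Gamma_n\|,\qquad[T]_n=(\mathbb E\|T\|_n^p)^{1/p},$$

where $p\in[2,\infty)$ is arbitrary. These norms increase with $n$.

The symbol of $K_n$ is $(1-\hat\varrho(2^{-n}\zeta))/|\zeta|^2$. So, as Fourier multipliers, $|K_n|\lesssim4^{-n}\Gamma_n$. Also $|L|\lesssim4^{-n}\Gamma_n^2$ if $L=K_n-K_{n+1}$, or if $L=G_\lambda-K_n$ with $4^n\le\lambda<4^{n+1}$. For these $L$,

$$\|TLT'\|_n\lesssim4^{-n}\|T\|_n\|T'\|_n. \tag{15}$$

**Effective operators.** For $k=(k_1,k_2)\in\mathbb N_0^2\setminus\{0\}$, write $\#k=k_1+k_2$ and $|k|=k_1\delta_1+k_2\delta_2$. Let $U$ be the formal power series in two variables with coefficients

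$$U^{(1,0)}=b^\varepsilon\cdot\nabla,\qquad U^{(0,1)}=\xi^\varepsilon,\qquad U^k=c_0^k+c_1^k\cdot\nabla+c_2^k\cdot b^\varepsilon\quad(\#k\ge2).$$

The constants will be chosen below, with $c_i^k=0$ whenever $|k|>\gamma_i$, where

$$\gamma_0=2,\qquad\gamma_1=1,\qquad\gamma_2=1+\delta_1.$$

Put $F_n=U(1+K_nU)^{-1}$. Its coefficient $F_n^k$ is a finite signed sum of words $U^{j_1}K_nU^{j_2}\cdots K_nU^{j_r}$. The resolvent identity for formal series gives

$$F_l^k-F^k_{l+1}=-\sum_{i+j=k}F^i_{l+1}(K_l-K_{l+1})F^j_l. \tag{16}$$

**Local operators.** Write $\eta=(b,\xi)$. Call a random operator $T$ *$(k,l)$-local* if $Tu(x)=\Phi(\eta(x+\cdot),u(x+\cdot))$, where:

- $\Phi$ is linear in $u$, and polynomial in $\eta$ with smooth kernels, of degree at most $k_1$ in $b$ and $k_2$ in $\xi$;
- $\Phi$ depends only on the restrictions of its arguments to $B(0,C2^{-l})$;
- $\Phi(\cdot,1)=0$ if $k_2=0$.

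Only the finitely many $k$ with $|k|\le2$ will occur. We fix $C$ large enough for these, and use only scales $l\ge n_0$, where $C2^{-n_0}\le1/100$. Define

$$\mu_0(T)=\mathbb E\Phi(\eta,1),\qquad\mu_1(T)=\mathbb E\Phi(\eta,x),\qquad\mu_2(T)=\nabla_h\mathbb E\Phi((b+h,\xi),1)\big|_{h=0}.$$

Here $x$ is the coordinate function and $h\in\mathbb R^d$ is constant. The operator $\mathcal MT=\mu_0(T)+\mu_1(T)\cdot\nabla+\mu_2(T)\cdot b^\varepsilon$ has the same three moments as $T$.

Put $\alpha_1=1-\delta_1$ and $\alpha_2=2-\delta_2$. Call $\eta$ *non-degenerate* if its covariance norm is equivalent to the norm of $(H^{\alpha_1-d/2})^d\oplus H^{\alpha_2-d/2}$.

**Lemma 13.** *Let $\eta$ be non-degenerate, and let $T$ be $(k,l)$-local with $\#k\ge2$ and $|k|\le2$. Then*

$$|\mu_i(T)|\lesssim2^{l(\gamma_i-2)}[T]_l .$$

*There is $\theta\in(2-|k|,2)$ such that, if the three moments vanish,*

$$[T]_n\lesssim2^{\kappa l}2^{-\theta(l-n)}[T]_l\qquad(n_0\le n\le l).$$

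**Proof.** Write $\varrho_l*T(\varrho_l*u)(x)=\int s(x,y)u(x+y)\,dy$. The kernel is supported in $|y|\lesssim2^{-l}$ and satisfies $|s|\lesssim2^{ld}\|T\|_l$. So the stationary fields $a=\int s\,dy$ and $a'=\int ys\,dy$ obey

$$|a|+2^l|a'|\lesssim\|T\|_l .$$

Since $\varrho$ is even, $\|\Gamma_l^{-1}(1-\varrho_l*)\Gamma_n\|\lesssim4^{n-l}$. Together with Taylor's formula, this gives

$$\|T-a-a'\cdot\nabla\|_n\lesssim4^{n-l}\|T\|_l.$$

Expand $a(0)$ and $a'(0)$ in Wick polynomials of $\eta$ [11]. The kernels are supported at distance $O(2^{-l})$ from the origin. Split them according to the numbers $\nu=(\nu_1,\nu_2)\le k$ of variables of type $b$ and $\xi$. By the Wiener isometry and non-degeneracy, their norms in the tensor products of the spaces $H^{\alpha_i-d/2}$ are $O([T]_l)$ for $a$ and $O(2^{-l}[T]_l)$ for $a'$.

We have $\mu_0=\mathbb Ea$ and $\mu_1=\mathbb Ea'$, while $\mu_2$ is the integral of the $(1,0)$ kernel of $a$. The first assertion follows, using Lemma 16 for $\mu_2$.

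Now let the moments vanish, so that $\nu=0$ does not occur. Apply Lemma 16 to each kernel. Its exponent is $\sigma=\nu_1+2\nu_2-|\nu|$, increased by one for the $(1,0)$ kernel of $a$.

- For $a$ we may assume $k_2\ge1$, since otherwise $a=0$. If $\nu\neq k$, then $\sigma\ge2-|\nu|>2-|k|$. If $\nu=k$, then $\sigma\ge3-|k|$. Also $d/2>2-|k|$ by (4).
- For $a'$, we have $\sigma\ge1-|\nu|>1-|k|$ if $\nu\ne k$, and $\sigma\ge2-|k|$ if $\nu=k$. Also $d/2>1-|k|$.

Hence, for some $\theta\in(2-|k|,2)$ and all $j\le l$,

$$\|S_ja(0)\|_{L^2(\Omega)}+2^j\|S_ja'(0)\|_{L^2(\Omega)}\lesssim2^{-\theta(l-j)}[T]_l.$$

All moments are equivalent in a finite Wiener chaos [11]. By stationarity and Bernstein's inequality, the same bound therefore holds in $L^p(\Omega;L^\infty)$, with an extra factor $2^{\kappa l}$. Insert this in Lemma 15, using the pointwise bounds on $a,a'$ for $j\ge l$. The result is

$$[a+a'\cdot\nabla]_n\lesssim2^{\kappa l}\sum_{j=n}^l4^{n-j}2^{-\theta(l-j)}[T]_l\lesssim2^{\kappa l}2^{-\theta(l-n)}[T]_l.\qquad☐$$

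**Proof. (Of Theorem 6)** For $\#k\ge2$ and $|k|\le\gamma_i$, define recursively

$$c_i^k=-\mu_i(F^k_{n_0}-U^k).$$

The right side involves only $U^j$ with $\#j<\#k$. Let $c_\varepsilon,c'_\varepsilon,c''_\varepsilon$ be the sums over $k$ of $c^k_0,c^k_1,c^k_2$.

If $k_2=0$, then by induction every word annihilates constants and $c^k_0=c^k_2=0$. Under the symmetry hypothesis, the reflection $x\mapsto-x$ changes the signs of $\mu_1$ and $\mu_2$, so by induction $c_1^k=c_2^k=0$.

**Step 1: the terms with $|k|\le2$.** Assume for now that $\eta$ is non-degenerate, and let $2^{-\bar n-1}<\varepsilon\le2^{-\bar n}$. We claim that, uniformly in $\varepsilon$ and $n\ge n_0$,

$$[F_n^k]_n\lesssim2^{n(2-|k|+\kappa)},\qquad|c_i^k|\lesssim2^{\bar n(\gamma_i-|k|+\kappa)},$$

and that each $F_n^k$ is Cauchy for $[\cdot]_n$ as $\varepsilon\to0$.

For $\#k=1$ this follows from Lemma 15, since $b^\varepsilon$ and $\xi^\varepsilon$ converge in $L^p(\Omega;\mathcal C^{-\alpha_1-\kappa})$ and $L^p(\Omega;\mathcal C^{-\alpha_2-\kappa})$. Let $\#k\ge2$, and assume the claim for smaller $\#k$ and all $p$.

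For $n\ge\bar n$ and $\#j<\#k$, the $L^p(\Omega)$ norm of $\|U^j\Gamma_n\|$ is $O(2^{n(2-|j|+\kappa)})$. This uses the bounds on the $c_i^j$, and the bounds $2^{\bar n(\alpha_i+\kappa)}$ on the sup norms of the mollified fields. Since $|K_n|\lesssim4^{-n}\Gamma_n$, estimating each word gives

$$[F_n^k-U^k]_n\lesssim2^{n(2-|k|+\kappa)}\qquad(n\ge\bar n).$$

Put $T_l=F_l^k-F^k_{l+1}$ for $l<\bar n$, and $T_{\bar n}=F^k_{\bar n}-U^k$. Each $T_l$ is $(k,l)$-local. By (15), (16) and Hölder's inequality, and then by Lemma 13,

$$[T_l]_l\lesssim2^{l(2-|k|+\kappa)},\qquad|\mu_i(T_l)|\lesssim2^{l(\gamma_i-|k|+\kappa)}.$$

For $n\le\bar n$ we have $F_n^k=U^k+\sum_{l=n}^{\bar n}T_l$. In particular $c_i^k=-\sum_{l=n_0}^{\bar n}\mu_i(T_l)$ when $|k|\le\gamma_i$. This gives the bound on $c_i^k$, and with it the bound on $F^k_n$ for $n\ge\bar n$. For $n\le\bar n$,

$$\mu_i(F_n^k)=\begin{cases}-\sum_{n_0\le l<n}\mu_i(T_l),&|k|\le\gamma_i,\\[2pt] \sum_{l=n}^{\bar n}\mu_i(T_l),&|k|>\gamma_i.\end{cases}$$

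Both sums are $O(2^{n(\gamma_i-|k|+\kappa)})$. Since $[b^\varepsilon]_n\lesssim2^{n(\alpha_1+\kappa)}$, the operator $\mathcal MF_n^k$ satisfies the claimed bound. In the same way, $[\mathcal MT_l]_l\lesssim2^{l(2-|k|+\kappa)}$.

The rest of $F_n^k$ is $\sum_{l=n}^{\bar n}(T_l-\mathcal MT_l)$. By Lemma 13,

$$[T_l-\mathcal MT_l]_n\lesssim2^{l(2-|k|+\kappa)}2^{-\theta(l-n)},$$

which sums to the claimed bound because $\theta>2-|k|$.

For fixed $l$, the family $T_l$ is Cauchy by (16) and induction. So are its moments, by Lemma 13 applied to differences. Dominated convergence in the sums above shows that $F_n^k$ is Cauchy. This argument allows different mollifiers for different $\varepsilon$, so the limit does not depend on the mollifier.

**Step 2: degenerate noise.** Let $\tilde\eta$ be an independent non-degenerate field. Step 1 applies to $\eta+t\tilde\eta$ for $t=1,2,\dots$. The corresponding $F_n^k$, including its constants, is a polynomial in $t$ whose degree is bounded in terms of $k$. Lagrange interpolation gives the same bounds and convergence at $t=0$.

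**Step 3: resummation.** Choose $\vartheta<1$ so close to $1$ that $\vartheta\min(\delta_1,\delta_2)>\delta$ and $\inf_{|k|>2}\vartheta|k|>2$. Put

$$N^k=\sup_{n\ge n_0}2^{-n(2-\vartheta|k|)}\|F^k_n\|_n,\qquad N_*=\sum_{|k|\le2}N^k.$$

Bounding the supremum by a sum, we see that the finitely many $F^k$ with $|k|\le2$ converge in these norms in $L^p(\Omega)$. They therefore converge almost surely along a subsequence. By Section 2.3, it remains to prove (R) with a constant depending only on $N_*$.

Let $|k|>2$. Then $U^k=0$, so every word in $F_l^k$ contains $K_l$. For fixed $\varepsilon$, each $U^j$ maps $H^1$ to $L^2$, and $\|K_l\|_{\mathcal L(L^2;H^1)}\to0$. Thus $\|F_l^k\|_n\to0$ as $l\to\infty$. Summing (16) over $l\ge n$ gives

$$N^k\le C\sum_{i+j=k}N^iN^j,$$

with $C$ independent of $k$.

Consequently $y_r=\sum_{\#k\le r}N^kz^{\#k}$ satisfies $y_r\le N_*z+Cy_{r-1}^2$ for $0<z\le1$. By induction, $y_r\le2N_*z$ if $4CN_*z\le1$. Taking $z=2^{-n\delta}$, we get, for $n$ large in terms of $N_*$,

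$$\sum_k\|F_n^k\|_n\le2N_*2^{n(2-\delta)}.$$

For $|g|\le1$, put $F(g)=\sum_kg^{\#k}F_n^k$ and $U(g)=\sum_kg^{\#k}U^k$. Let $4^n\le\lambda<4^{n+1}$ and $L=G_\lambda-K_n$. By (15), for large $n$ the series

$$R_g=G_\lambda-G_\lambda\sum_{r\ge0}F(g)\big(-LF(g)\big)^rG_\lambda$$

converges uniformly in $g$, and $\|R_g-G_\lambda\|\lesssim N_*\lambda^{-1-\delta/2}$.

As formal series, $F_n(1+LF_n)^{-1}=U(1+G_\lambda U)^{-1}$. So $R_g$ is the inverse of $\lambda-\Delta+U(g)$ for small $g$. By analyticity it is a left inverse for all $|g|\le1$. Since $\lambda-\Delta+U(1)$ is Fredholm of index zero, $R_1$ is its inverse.

Finally, $A_\varepsilon=1-\Delta+U(1)$ and $\|G_{\lambda+1}-G_\lambda\|\le\lambda^{-2}$. This proves statement 2 of Theorem 2, and hence Assumption 1. ☐

## 6 Self-adjointness and applications to the spectrum

We use the comparison theorem of Markus and Matsaev [15], as recalled in [20, Section 1]. Let $H$ be positive and self-adjoint with compact resolvent and polynomially bounded counting function. If $BH^{-\beta}$ is bounded for some $0\le\beta<1$, then there are constants $a,C$ such that

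$$|N_{H+B}(r)-N_H(r)|\le C\big(1+N_H(r+ar^\beta)-N_H(r-ar^\beta)\big).$$

**Proof. (Of Theorem 7)** By (2), $A$ is similar to $H+B$, with $H=1-\Delta$ and $\beta=1-\delta/2$. In particular, its resolvent is compact. Counting lattice points gives $N_H(r)=(2\pi)^{-d}|B(0,1)|r^{d/2}+O(r^{(d-1)/2})$, and the Weyl law follows.

Let $\rho_\varepsilon=0$. The operators $e^{-V_\varepsilon/2}A_\varepsilon e^{V_\varepsilon/2}$ are self-adjoint in $L^2$. They satisfy Assumption 1 with exponents $W_\varepsilon-V_\varepsilon/2$ and $W^\dagger_\varepsilon+V_\varepsilon/2$, and with the same $Y_\varepsilon,Y_\varepsilon^\dagger,J_\varepsilon$. So their limit $e^{-V/2}Ae^{V/2}$ is self-adjoint.

Apply Lemma 12 to these operators. Then $\Xi=\Theta^*$, so $\Theta(1+Q)^{-1/2}$ is unitary. Truncating the binomial series as in (14) shows that $(1+Q)^{\pm1/2}-1\in\mathcal L(H^s;H^{s+\delta})$ for all $s$. Hence $e^{V/2}\Theta(1+Q)^{-1/2}$ and its regularised versions satisfy (2). ☐

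## A Estimates in Besov spaces

We refer to [2] for Littlewood–Paley theory.

**Lemma 14.** *For $0<\alpha<1$ and $1\le4^n\le\lambda<4^{n+1}$,*

$$\|f-\lambda G_\lambda f\|_\infty+\lambda^{1/2}\|\nabla G_\lambda f\|_\infty\lesssim\lambda^{-\alpha/2}\|f\|_{\mathcal C^\alpha}, \tag{17}$$

$$\omega_\lambda(g)\lesssim2^{-n}\|S_ng\|_\infty+\sum_{j\ge n}2^{-j}\|\Delta_jg\|_\infty\lesssim\lambda^{-\alpha/2}\|g\|_{\mathcal C^{-1+\alpha}}, \tag{18}$$

$$\|f-\lambda G_\lambda f\|\lesssim\lambda^{-\alpha/2}\|f\|_{B^\alpha_{2,\infty}}. \tag{19}$$

**Proof.** Use $\|\Delta_jG_\lambda f\|_{L^p}\lesssim(\lambda+4^j)^{-1}\|\Delta_jf\|_{L^p}$ and Bernstein's inequality, and sum over $j$. For $S_ng$, use that $\lambda G_\lambda$ and $\lambda^{1/2}\nabla G_\lambda$ are uniformly bounded on $L^\infty$. ☐

**Lemma 15.** *For a function $a$ and a vector field $a'$,*

$$\|a+a'\cdot\nabla\|_n\lesssim\|S_na\|_\infty+2^n\|S_na'\|_\infty+\sum_{j\ge n}4^{n-j}\big(\|\Delta_ja\|_\infty+2^j\|\Delta_ja'\|_\infty\big).$$

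**Proof.** We have $\|\Gamma_n\|\le1$ and $\|\nabla\Gamma_n\|\le2^n$. In a pairing $\int(\Delta_jf)u\bar v$, one of $u,v$ must have frequency $\gtrsim2^j$. On such frequencies, $\Gamma_n=O(4^{n-j})$ and $\nabla\Gamma_n=O(2^j4^{n-j})$. ☐

**Lemma 16. (Decorrelation)** *Let $\beta_1,\dots,\beta_N\in(0,d)$, $\sigma=\sum_i\beta_i$ and $\mathfrak H=\bigotimes_iH^{\beta_i-d/2}$. Let $f$ be smooth and supported in $B(0,r)^N$, with $r\le1/20$. Let $\tau_x$ translate all variables by $x$, and let $\varphi_j$ be the kernel of $S_j$. Then*

$$\Big\|\int\varphi_j(x)\tau_xf\,dx\Big\|_{\mathfrak H}\lesssim(2^jr)^\theta\|f\|_{\mathfrak H},\qquad0\le\theta<\min(\sigma,d/2).$$

*If $N=1$, then $|\int f|\lesssim r^{\beta_1}\|f\|_{\mathfrak H}$. If $N=1$ and $\int f=0$, then $\sigma$ may be replaced by $\beta_1+1$.*

**Proof.** For $0<\beta<d$, a smooth bump of height one at scale $r$ has norm $O(r^\beta)$ in $H^{d/2-\beta}$, by Parseval's identity. Duality gives the bound on $\int f$.

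The scalar product of $H^{\beta-d/2}$ has a convolution kernel $C$ with $|\nabla^iC(x)|\lesssim|x|^{-2\beta-i}$. Let $g,g'$ be supported in $B(0,2r)$ and let $|x|\ge10r$. After a cutoff at scale $r$ in $y$ and $z$, the function $C(x+y-z)$ is $|x|^{-2\beta}$ times a bump in both variables. Hence, in $H^{\beta-d/2}$,

$$|\langle\tau_xg,g'\rangle|\lesssim(1+|x|/r)^{-2\beta}\|g\|\|g'\|.$$

This also holds for $|x|<10r$, because $\tau_x$ is unitary. If $g$ and $g'$ have mean zero, replace $C(x+y-z)$ by

$$C(x+y-z)-C(x+y)-C(x-z)+C(x),$$

which gains a factor $(r/|x|)^2$.

These are operator bounds for the compression of $\tau_x$ to the closure of $C_c^\infty(B(0,2r))$. They multiply under tensor products, so

$$|\langle\tau_xf,f\rangle_{\mathfrak H}|\lesssim(1+|x|/r)^{-2\sigma}\|f\|^2_{\mathfrak H}\le(r/|x|)^{2\theta}\|f\|^2_{\mathfrak H}.$$

Since $2\theta<d$, we have $\iint|\varphi_j(x)\varphi_j(x')|\,|x-x'|^{-2\theta}dx\,dx'\lesssim2^{2j\theta}$, which finishes the proof. ☐
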